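\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fr}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Geodesic orbit Finsler spaces of reductive Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homogeneous Finsler space $(G/H,F)$ is a geodesic orbit space if all its geodesics are orbits of one-parameter subgroups of $G$. For compact $G$ and arbitrary $H$ we determine all such metrics. They are given by the smooth invariants of a finite reflection group attached to $G/H$, and every Minkowski norm invariant under that group occurs. This describes all compact geodesic orbit Finsler manifolds. For reductive $G$ we classify the spaces $G/H$ that admit a geodesic orbit Finsler metric, and we find that each of them also admits a Riemannian one.
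\end{abstract}
\maketitle

\section{Introduction}

Every geodesic of a symmetric space is an orbit of a one-parameter group of isometries. This property persists in much wider classes, such as the naturally reductive and the weakly symmetric spaces, and it makes equally good sense in Finsler geometry. A $G$-invariant Finsler metric on $G/H$ is called a \emph{geodesic orbit metric} (or \emph{g.o. metric}) if each of its constant speed geodesics has the form
\[
\gamma(t)=\exp(tU)\cdot x,\qquad U\in\fr g,\ x\in G/H .
\]
The Riemannian notion is due to Kowalski and Vanhecke \cite{KV}, and the Finsler one to Yan and Deng \cite{YD}. Our Finsler metrics are smooth and strongly convex, but not necessarily reversible.

The main problem of the subject is classification. For Riemannian metrics and compact $G$ it has been solved for flag manifolds \cite{AlAr}, for abelian isotropy \cite{So}, for simple isotropy \cite{CNN} and, recently, for simple $G$ and arbitrary $H$ \cite{CCYZ}. The Riemannian g.o. spaces of noncompact semisimple groups were studied by Gordon \cite{Go} and Tamaru \cite{Ta}.

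Much less is known for Finsler metrics, which depend on arbitrary functions. The classical model is Szab\'o's work on Berwald spaces \cite{Sz}: a Berwald metric always comes with a Riemannian one, and on symmetric spaces such metrics correspond to Weyl group invariant norms. For g.o. metrics there are results on normal homogeneous spaces \cite{XD}, on spheres \cite{Xu}, on Euclidean spaces \cite{XDY} and on metrics of special algebraic type \cite{ZX}. Two general questions arise. What are all the g.o. Finsler metrics on a given space? Do they exist on spaces that have no Riemannian g.o. metric?

We answer the first question for all compact groups and the second for all reductive groups. Let $\fr m=\fr h^\perp\subseteq\fr g$ be the cotangent space of $G/H$ at the origin. An invariant Finsler metric $F$ is determined by its \emph{energy} $E=\frac12(F^*)^2$, where $F^*$ is the dual norm on $\fr m$.

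For compact $G$, Knop \cite{Kn1} attaches to $(\fr g,\fr h)$ a subspace $\fr a$ of a Cartan subalgebra $\fr t$ and a finite reflection group $W_0$ acting on $\fr a$. Each $X\in\fr m$ determines a class $\lambda(X)\in\fr a/W_0$ whose representatives are conjugate to $X$ (Section \ref{Red}). We call a function $f$ on $\fr a\setminus\{0\}$ \emph{admissible} if it is smooth, $W_0$-invariant and positively homogeneous of degree two.

\begin{theorem}\label{main1}
Let $G$ be a compact connected Lie group and $H$ a closed subgroup. For a $G$-invariant Finsler metric on $G/H$ with energy $E$, the following are equivalent.
\begin{enumerate}
\item[(i)] The metric is g.o.
\item[(ii)] $E(X)=E(X')$ whenever $X,X'\in\fr m$ are conjugate under $G$.
\item[(iii)] $E=f\circ\lambda$ for an admissible function $f$.
\end{enumerate}
Conversely, for every admissible $f$ there is a number $c(f)$ such that $f\circ\lambda+c|X|^2$ is the energy of a g.o. Finsler metric precisely when $c>c(f)$. If $f$ has positive definite Hessian, then $c(f)<0$. Thus every $W_0$-invariant Minkowski norm on $\fr a$ defines a g.o. metric.
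\end{theorem}

\noindent The isometry group of a compact Finsler manifold is a compact Lie group, so the theorem covers all compact g.o. Finsler manifolds. Losev has computed $\fr a$ and $W_0$ for all pairs $(\fr g,\fr h)$ \cite{Lo1,Lo2}. This makes the description explicit, although our proofs do not use his tables.

A metric is \emph{normal} if its energy is the restriction to $\fr m$ of the energy of a bi-invariant Finsler metric on $G$.

\begin{corol}\label{rank}
Let $G$ be compact and $\dim G/H\ge2$. If $\dim\fr a=1$, every g.o. Finsler metric on $G/H$ is Riemannian and normal. If $\dim\fr a\ge2$, there is an infinite-dimensional family of reversible non-Riemannian g.o. metrics.
\end{corol}

\noindent The next consequence extends the theorem of Souris \cite{So} to Finsler metrics.

\begin{corol}\label{abelian}
Let $G$ be compact, connected and semisimple, and let $\fr h$ be abelian. Then the g.o. Finsler metrics on $G/H$ are exactly the normal ones. They correspond bijectively to the Weyl group invariant Minkowski norms on $\fr t$.
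\end{corol}

Now let $\fr g$ be reductive and $H$ compact. Write $\fr g=\fr g_0\oplus\fr g_1\oplus\dots\oplus\fr g_s$, where $\fr g_0$ is compact and contains the centre, and the other ideals are noncompact and simple. Choose Cartan decompositions $\fr g_j=\fr k_j\oplus\fr p_j$ such that $\fr h$ lies in $\fr k=\fr g_0\oplus\fr k_1\oplus\dots\oplus\fr k_s$. In each row of the following table, $\fr l$ is a subalgebra and $\fr e$ is an ideal of $\fr k_j$.
\[
\begin{array}{c|l|l|l}
 &\fr g_j&\fr l&\fr e\\ \hline
1&\fr{su}(p,q),\ p>q\ge1&\fr{su}(p)&\text{centre of }\fr k_j\\
2&\fr{so}^*(4n+2),\ n\ge2&\fr{su}(2n+1)&\text{centre of }\fr k_j\\
3&\fr e_{6(-14)}&\fr{so}(10)&\text{centre of }\fr k_j\\
4&\fr{sp}(n,1),\ n\ge1&\fr{sp}(n)&\fr{sp}(1)\\
5&\fr{su}(2n,1),\ n\ge2&\fr{sp}(n)&\fr u(2n)\\
6&\fr{so}(2n,1),\ n\ge3&\fr{su}(n)&\fr{so}(2n)\\
7&\fr{so}(7,q),\ q=1,2&\fr g_2&\fr{so}(7)\\
8&\fr{so}(8,q),\ q=1,2,3&\fr{spin}(7)&\fr{so}(8)
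\end{array}
\]
Let $\fr e_{\fr h}$ be the sum of the ideals $\fr e$, taken over all $j$ and all subalgebras $\fr l\subseteq\fr h\cap\fr k_j$ that occur in the table up to isomorphism.

\begin{theorem}\label{main2}
Let $G$ be a connected Lie group with reductive Lie algebra and let $H$ be a compact subgroup. The following are equivalent.
\begin{enumerate}
\item[(i)] $G/H$ admits a $G$-invariant g.o. Finsler metric.
\item[(ii)] $G/H$ admits a $G$-invariant g.o. Riemannian metric.
\item[(iii)] $\fr k=\fr h+\fr g_0+\fr e_{\fr h}$.
\end{enumerate}
\end{theorem}

\noindent The Riemannian examples behind the table go back to \cite{Go,Ta}. The point of the theorem is that Finsler metrics give no further spaces.

We do not treat non-reductive groups, and in particular we do not know whether (i) implies (ii) for nilmanifolds. For noncompact $G$, our description of the individual metrics is that of Proposition \ref{central}(c), which is less precise than Theorem \ref{main1}(iii).

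\subsection{Overview of the approach}

The g.o. condition is linear in $E$: it says that $E$ Poisson commutes with all invariant functions. This Hamiltonian viewpoint is due to T\'oth \cite{To} and Jovanovi\'c \cite{Jo}. It was combined with the connectedness of moment map fibres in \cite[Lemma 3.1]{CCYZ}, and the equivalence of (i) and (ii) in Theorem \ref{main1} follows that argument.

To reach (iii) we must show that $f$ is smooth at singular points. Knop \cite{Kn2} studied statements of this kind for general Hamiltonian manifolds. We give a direct proof, from a codimension estimate (Section \ref{Red}) and a division argument in the spirit of \cite{MT} (Section \ref{Nec}). Convexity comes from the observation that $\lambda$ defines hyperbolic polynomials, as in the theory of spectral functions \cite{BGLS}.

For Theorem \ref{main2} we do not construct a Riemannian metric from $F$. We use the convexity of $E$ twice. First, it excludes nilpotent elements from $\fr m$, which puts the projections of $\fr h$ on a short list. Second, the positivity of the Hessian in the noncompact directions excludes certain \emph{balanced} vectors, studied in Section \ref{Lie}. In Section \ref{Nec} we find such a vector whenever (iii) fails. The proofs are completed in Section \ref{Proofs}.

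\section{Preliminaries}

\subsection{Invariant metrics and their energy}

Let $G$ and $H$ be as in Theorem \ref{main2}, and let $H^0$ be the identity component of $H$. Put $\fr p=\bigoplus\fr p_j$. We choose the decomposition $\fr g=\fr k\oplus\fr p$ to be $\Ad(H)$-invariant, and we denote its involution by $\theta$.

Let $B$ be the invariant form which is an inner product on $\fr g_0$ and minus the Killing form on the other ideals. Then $B$ is positive on $\fr k$, and $\langle\ ,\ \rangle=-B$ is positive on $\fr p$. We identify the cotangent space at the origin with
\[
\fr m=\fr h^\perp=\fr n\oplus\fr p,\qquad \fr n=\fr m\cap\fr k .
\]
We write $X_j$ for the $\fr g_j$-component of $X$, and $\fr u_X$ for the centralizer of $X$ in a subalgebra $\fr u$. Gradients on $\fr m$ are taken with respect to $B$.

By Legendre duality, the energies of invariant Finsler metrics are the $H$-invariant smooth functions on $\fr m\setminus\{0\}$ that are positively homogeneous of degree two and have positive definite Hessian. They satisfy $dE_X(X)=2E(X)>0$. The Riemannian metrics correspond to quadratic forms.

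\subsection{Geodesic orbit metrics and central functions}

Let $X\in\fr m\setminus\{0\}$. The velocity corresponding to the covector $X$ is $\nabla E(X)$ modulo $\fr h$. By the geodesic lemma \cite{La}, a vector $\Phi\in\nabla E(X)+\fr h$ generates the geodesic with this velocity if and only if $B(X,[\Phi,\fr g])=0$, that is, $[\Phi,X]=0$. Hence a metric is g.o. if and only if its energy is central in the following sense.

\begin{definition}
A smooth function $E$ on $\fr m\setminus\{0\}$ is \emph{central} if for every $X$ there is $\Phi\in\nabla E(X)+\fr h$ with $[\Phi,X]=0$.
\end{definition}

Central functions form an algebra which contains the restrictions of the $\Ad(G)$-invariant polynomials. For an $H^0$-invariant function $a$, the formula $v_a(X)=[\nabla a(X),X]$ defines a vector field on $\fr m$. Its integral curves lie in adjoint orbits, and $v_a(b)=-v_b(a)$.

\begin{prop}\label{central}
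The following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is central.
\item[(b)] For every $X$, the form $dE_X$ vanishes on $\fr m\cap[\fr g,X]$.
\item[(c)] $E$ is constant on the connected components of each set $\Ad(G)X\cap\fr m$.
\item[(d)] $E$ is $H^0$-invariant, and $v_a(E)=0$ for all $H^0$-invariant polynomials $a$.
\end{enumerate}
\end{prop}

\begin{proof}
The orthogonal complement of $\fr m\cap[\fr g,X]$ is $\fr h+\fr g_X$, so (a) and (b) are equivalent. The components in (c) are semialgebraic, so their points can be joined by continuous paths that are smooth outside a finite set. Thus (b) implies (c). Clearly (c) implies (d).

Under (d), the field $v_E$ annihilates all invariant polynomials. These separate the $H^0$-orbits, so the flow of $v_E$ preserves each orbit. Therefore $[\nabla E(X),X]\in[\fr h,X]$, which is (a).
\end{proof}

\section{Reduction results for compact groups}\label{Red}

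In this section $G$ is compact, and $W$ is the Weyl group of $\fr t$.

\begin{lemma}\label{conn}
Each set $\Ad(G)X\cap\fr m$ is connected.
\end{lemma}

\begin{proof}
It is the zero fibre of the moment map for the action of $H^0$ on the compact connected symplectic manifold $\Ad(G)X$. Such fibres are connected by Kirwan's theorem; see \cite{LMTW}.
\end{proof}

Let $\mathcal Z$ be the algebra of complex $H^0$-invariant polynomials on $\fr m$ that are algebraic over the restrictions of the $\Ad(G)$-invariant polynomials. We use the following result, which is Knop's theorem for the cotangent bundle of $G_\C/H^0_\C$.

\begin{theorem}[\cite{Kn1}]\label{Knop}
There are a subspace $\fr a\subseteq\fr t$, a finite reflection group $W_0$ on $\fr a$ whose elements are induced by $W$, and a graded isomorphism $\iota:\C[\fr a]^{W_0}\to\mathcal Z$ such that $\iota(q|_{\fr a})=q|_{\fr m}$ for every $\Ad(G)$-invariant polynomial $q$. The induced morphism $\fr m_\C\to\fr a_\C/W_0$ is flat. In particular, its fibres have dimension $\dim\fr m-\dim\fr a$.
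\end{theorem}

Let $r=\dim\fr a$, and let $P_1,\dots,P_r$ be real homogeneous basic invariants of $W_0$. Set
\[
p_i=\iota(P_i),\qquad \Psi=(p_1,\dots,p_r),\qquad \omega=dp_1\wedge\dots\wedge dp_r .
\]
Let $X\in\fr m$, and let $\mu\in\fr a_\C$ satisfy $P_i(\mu)=p_i(X)$ for all $i$. Then $q(\mu)=q(X)$ for every $\Ad(G)$-invariant $q$. So $\mu$ is conjugate to $X$ and lies in the real space $\fr a$. We let $\lambda(X)\in\fr a/W_0$ be its class. Thus
\[
p_i=P_i\circ\lambda,\qquad |\lambda(X)|=|X|,\qquad \lambda(tX)=t\lambda(X)\quad(t\in\R).
\]
In particular, the $p_i$ are real on $\fr m$, and $\Psi:\fr m\to\R^r$ is proper.

\begin{lemma}\label{poly}
The real central polynomials are the elements of $\R[p_1,\dots,p_r]$. The fibres of $\Psi$ in $\fr m$ are the sets $\Ad(G)X\cap\fr m$.
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_l$ generate the $\Ad(G)$-invariant polynomials. A polynomial $a$ is algebraic over the $q_i|_{\fr m}$ if and only if $da$ lies in the span of their differentials on a dense open set. If this holds and $a$ is $H^0$-invariant, then $a$ satisfies Proposition \ref{central}(d). Conversely, a central polynomial is constant on the common level sets of the $q_i$, by Lemma \ref{conn}, and so it satisfies the condition on $da$. The second assertion follows, because the $p_i$ are central and the $q_i|_{\fr m}$ are polynomials in them.
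\end{proof}

\begin{lemma}\label{factor}
Every real irreducible factor of a nonzero real homogeneous central polynomial is central.
\end{lemma}

\begin{proof}
Factor the polynomial as $\prod g_i^{e_i}$, with distinct irreducible real factors. Each $g_i$ is homogeneous. It is also $H^0$-invariant, because $H^0$ has no nontrivial real character. For an invariant polynomial $a$ we have $\sum e_i\,v_a(g_i)/g_i=0$, so $g_i$ divides $v_a(g_i)$.

Fix $g=g_i$. Then $Da=v_g(a)/g$ is a derivation of the algebra of invariant polynomials. It lowers degrees by one, so it is locally nilpotent. On the set $g\neq0$, the field $v_g/g$ preserves $g$ and $|X|$, so its trajectories are complete and bounded. Along a trajectory, $a$ is a bounded polynomial in time, and hence constant. Therefore $v_g(a)=0$ for all $a$.
\end{proof}

The following property is known for cotangent bundles of affine varieties (see \cite{Lo3}). In our situation it has a short proof.

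\begin{prop}\label{codim}
The zero set $\Sigma$ of $\omega$ in $\fr m_\C$ has codimension at least two.
\end{prop}

\begin{proof}
Suppose that $\Sigma$ has a component $S$ of codimension one. It is a cone. By Sard's theorem $\Psi(S)$ is not dense, and by Theorem \ref{Knop} its closure has dimension at least $r-1$. The closure is therefore the zero set of an irreducible weighted homogeneous polynomial $\delta$.

The map $\Psi|_S$ has rank $r-1$ at generic points. If $d(\delta\circ\Psi)$ did not vanish on $S$, then $\Psi$ would have rank $r$ at a generic point of $S$. Hence $\delta\circ\Psi$ has a repeated factor.

Let $\delta'$ be the irreducible real polynomial divisible by $\delta$. By Lemmas \ref{poly} and \ref{factor}, $\delta'\circ\Psi$ is irreducible over $\R$. It then has no repeated factor over $\C$, which is a contradiction.
\end{proof}

\section{Lie theoretic description of the noncompact factors}\label{Lie}

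Throughout this section, $\fr g_j=\fr k_j\oplus\fr p_j$ is one noncompact simple ideal.

\subsection{Subalgebras with the same orbits}

In rank one, the next result is the classification of transitive actions on spheres (see \cite{On}). In higher rank it is due to Dadok \cite{Da} and to Eschenburg and Heintze \cite{EH}.

\begin{theorem}\label{list}
The proper subalgebras $\fr u\subset\fr k_j$ of closed subgroups that satisfy $[\fr u,Y]=[\fr k_j,Y]$ for all $Y\in\fr p_j$ are, up to isomorphism:
\begin{enumerate}
\item $\fr{su}(n)$ and $\fr u(n)$ in $\fr{so}(2n,1)$, for $n\ge3$;
\item $\fr g_2\oplus\fr{so}(q)$ in $\fr{so}(7,q)$, for $q\le2$, and $\fr{spin}(7)\oplus\fr{so}(q)$ in $\fr{so}(8,q)$, for $q\le3$;
\item $\fr{sp}(n)$ and $\fr{sp}(n)\oplus\R$ in $\fr{su}(2n,1)$, for $n\ge2$;
\item $\fr{sp}(n)$ and $\fr{sp}(n)\oplus\R$ in $\fr{sp}(n,1)$, for $n\ge1$;
\item $[\fr k_j,\fr k_j]$ in the Hermitian algebras not of tube type, which are those of rows 1--3 of the table;
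\item $\fr{sp}(n)\subseteq\fr u\subseteq\fr{sp}(n)\oplus\fr{sp}(1)$ in $\fr{so}(4n,1)$, for $n\ge2$, and $\fr{spin}(9)$ in $\fr{so}(16,1)$.
\end{enumerate}
\end{theorem}

\subsection{Central quadratic forms}

We recall the normal forms of a vector $A\in\fr e\cap\fr l^\perp$ in rows 5--8 of the table.
\begin{itemize}
\item In row 5, $\C^{2n}$ is an orthogonal sum of quaternionic lines, on each of which $A$ is an imaginary scalar.
\item In row 6, $A=A^-+tJ$, where $J$ is the complex structure of $\C^n$ and $A^-$ is antilinear. The space $\C^n$ is an orthogonal sum of $A^-$-invariant complex planes and, for odd $n$, one complex line annihilated by $A^-$.
\item In row 7, $\R^7=\C^3\oplus\R$, and $A$ is an imaginary scalar on $\C^3$ and zero on $\R$. In row 8, $\R^8=\C^4$, and $A$ is an imaginary scalar. The algebra $\fr l_A$ contains $\fr{su}(3)$ or $\fr{su}(4)$, respectively.
\end{itemize}
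In rows 5 and 6 we call the summands of real dimension four \emph{blocks}. The algebra $\fr l_A$ contains the $\fr{su}(2)$ of each block, which is transitive on the spheres of that block.

\begin{lemma}\label{quad}
For each row of the table there is a positive definite quadratic form $Q$ on $\fr e\cap\fr l^\perp$ such that $X\mapsto Q(X_{\fr e})$ is central for the pair $(\fr g_j,\fr l)$.
\end{lemma}

\begin{proof}
Write $X\in\fr l^\perp$ as $A+A^\circ+Y$, where $A=X_{\fr e}$, $Y\in\fr p_j$, and $A^\circ\in\fr k_j$ commutes with the ideal $\fr e+\fr l$. We need a vector $\Phi\in\nabla Q(A)+\fr l$ that commutes with $A$ and $Y$. Except in row 6 with odd $n$, take $Q=\frac12B(A,A)$. We then look for $Z\in\fr l_A$ with $[A+Z,Y]=0$.

In rows 2--4 we have $\fr l_A=\fr l$, and $Z$ exists by Theorem \ref{list}.

In rows 1, 7 and 8, regard $Y$ as a matrix with $q$ columns. The vector $A$ acts on their components in $\C^m$ as an imaginary scalar, where $m=p,3,4$ respectively. Since $q<m$, these components span a proper complex subspace. Choose $Z\in\fr{su}(m)$ equal to $-A$ on that subspace.

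In row 5, and in row 6 with even $n$, choose $Z$ block by block.

In row 6 with odd $n$, let $J_0$ be the restriction of $J$ to the remaining complex line. We correct $A-tJ_0$ block by block in the same way. Since $J_0\equiv J/n$ modulo $\fr{su}(n)$, the result is congruent to $A^-+\frac{n-1}{n}tJ$. This is the gradient of a positive definite form.
\end{proof}

\subsection{Balanced vectors}

\begin{definition}
Let $\fr c\subseteq\fr k_j$ be a subalgebra. A vector $A\in\fr c$ is \emph{$\fr c$-balanced} if there is $T\in\fr p_j$ such that
\begin{equation}\label{bal}
\langle[U,T],[A,T]\rangle=B(U,A)\qquad\text{for all }U\in\fr c .
\end{equation}
\end{definition}

It is enough to obtain \eqref{bal} up to a positive factor. The property passes to all real multiples of $A$ and to all smaller subalgebras that contain $A$.

\begin{lemma}\label{balanced}
A vector $A\in\fr c$ is $\fr c$-balanced in each of the following cases.
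\begin{enumerate}
\item[(a)] $\fr c$ is abelian, and $A$ lies in a simple ideal or in the centre of $\fr k_j$.
\item[(b)] $\fr g_j=\fr{so}(p,q)$, $A\in\fr{so}(p)$, and the image of $A$ in $\R^p$ is an orthogonal sum of $\fr c$-invariant planes.
\item[(c)] $\fr g_j=\fr{su}(p,q)$, $\fr c=\fr s(\fr u(1)^p\oplus\fr u(q))$, and either $A\in\fr{su}(p)$, or $A$ is central and $p\ge q$.
\item[(d)] $\fr g_j$ is Hermitian of tube type, $A$ is central, and $\fr c=\fr k_j$.
\item[(e)] $A\neq0$ lies in an ideal $\fr s\cong\fr{su}(2)$ of $\fr k_j$, $\fr c=(\fr k_j)_A$, and $(\fr g_j,\fr s)\not\cong(\fr{sp}(n,1),\fr{sp}(1))$ for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Decompose $\fr p_j$ into $\fr c$-invariant planes and a trivial summand. Let $T$ be a sum of unit vectors, one from each plane. The left side of \eqref{bal} equals $-\frac12\tr_{\fr p_j}(\ad U\ad A)$. This positive definite invariant form is proportional to $B$ on each simple ideal and on the centre, which has dimension at most one. These ideals are orthogonal for both forms.

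(b) Let $t\in\R^p$ be a sum of unit vectors, one from each plane. Let $T$ be the $p\times q$ matrix with first column $t$ and all other columns zero. The $\fr{so}(q)$-component of $U$ contributes nothing to \eqref{bal}. The $\fr{so}(p)$-component $U'$ contributes a positive multiple of $(U't)\cdot(At)=-\frac12\tr(U'A)$.

(c) If $A\in\fr{su}(p)$, use the single column $(1,\dots,1)$. The $\fr u(q)$-component of $U$ contributes nothing, because $\tr A=0$. If $A$ is central, let $T$ consist of $q$ columns of the unitary Fourier matrix of order $p$. Then $T^*T$ is scalar and $TT^*$ has constant diagonal, so the left side of \eqref{bal} is proportional to $B(U,A)$. The factor is positive, as $U=A$ shows.

(d) For tube type, the centre of $\fr k_j$ lies in a $\theta$-stable subalgebra $\fr{sl}(2,\R)$. Take $T\ne0$ in its intersection with $\fr p_j$. Then $[T,[T,A]]$ is a positive multiple of $A$, which gives \eqref{bal}.

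(e) Write $\fr k_j=\fr s\oplus\fr r$, so that $\fr c=\R A\oplus\fr r$. Part (a) applies when $\fr r$ is abelian. Parts (b) and (c) cover the ideal $\fr{so}(3)$ for $\fr{so}(3,q)$ and the ideal $\fr{su}(2)$ for $\fr{su}(2,q)$.

By Cartan's list \cite{Hel}, the remaining algebras are $\fr{so}(4,q)$ with $q\ge2$, and
\begin{equation}\label{exc}
\fr g_{2(2)},\quad\fr f_{4(4)},\quad\fr e_{6(2)},\quad\fr e_{7(-5)},\quad\fr e_{8(-24)} .
\end{equation}
Here $\ad A$ is invertible on $\fr p_j$, and its polar part makes $\fr p_j$ a complex $\fr r$-module. For $\fr{so}(4,q)$ this module is $\C^2\otimes\C^q$. For $\fr g_{2(2)}$ it is $S^3\C^2$ or $\C^2\oplus\C^2$. In the other cases it is the Freudenthal module of dimension $14$, $20$, $32$ or $56$.

Each of these modules has a nonconstant invariant polynomial, namely the determinant on $\C^2\oplus\C^2$ and the classical quartic on the others. By the Kempf--Ness theorem \cite{KN}, the moment map $U\mapsto\langle[U,T],[A,T]\rangle$, $U\in\fr r$, vanishes for some $T\neq0$. The same expression is positive for $U=A$, which gives \eqref{bal}.
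\end{proof}

\section{Necessary conditions for g.o. Finsler metrics}\label{Nec}

\subsection{Compact groups}

We keep the notation of Section \ref{Red} and use two facts from analysis. First, the ring of germs of smooth functions is flat over the ring of analytic germs \cite[Ch.~VI]{Ma}, and hence over the polynomial ring. Second, we use Glaeser's theorem \cite{Gl,BM} in the following form.

\begin{quote}
Let $\Psi:\Omega\to\Omega'$ be a proper analytic map between open sets of Euclidean spaces, submersive on a dense set, and let $u\in C^\infty(\Omega)$. Suppose that for each $y\in\Psi(\Omega)$ there is a formal power series $\hat\phi_y$ at $y$ such that $\hat\phi_y\circ\Psi$ is the Taylor series of $u$ at every point of $\Psi^{-1}(y)$. Then $u=\phi\circ\Psi$ for some $\phi\in C^\infty(\Omega')$.
\end{quote}

\begin{prop}\label{smooth}
If $G$ is compact, every central function on $\fr m\setminus\{0\}$ has the form $\phi\circ\Psi$ with $\phi\in C^\infty(\R^r\setminus\{0\})$.
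\end{prop}

\begin{proof}
Let $\mathcal I$ be the algebra of smooth functions $u$ on $\fr m\setminus\{0\}$ with $du\wedge\omega=0$. A central function is constant on the fibres of $\Psi$, so it belongs to $\mathcal I$.

Let $\eta$ be a polynomial one-form with $\eta\wedge\omega=0$. On $\fr m_\C\setminus\Sigma$ we have $\eta=\sum a_i\,dp_i$ with unique regular functions $a_i$. By Proposition \ref{codim}, these extend to polynomials. Hence the sequence of free modules over $\R[\fr m]$ given by
\[
(a_i)\longmapsto\sum a_i\,dp_i,\qquad \eta\longmapsto\eta\wedge\omega
\]
is exact in the middle. By flatness it remains exact for smooth germs. The coefficients are unique, because $\omega\ne0$ on a dense set. So each $u\in\mathcal I$ satisfies
\begin{equation}\label{div}
du=\sum_i(\partial_iu)\,dp_i
\end{equation}
for unique smooth functions $\partial_iu$ on $\fr m\setminus\{0\}$.

Differentiating \eqref{div} gives $\sum d(\partial_iu)\wedge dp_i=0$. Multiplying by all but one of the $dp_k$, we find that $\partial_iu\in\mathcal I$. The same identity then gives $\partial_i\partial_ku=\partial_k\partial_iu$. The fibres of $\Psi$ are connected and semialgebraic, so by \eqref{div} every element of $\mathcal I$ is constant on them.

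For $u\in\mathcal I$ and $y=\Psi(X)$, we may therefore define
\[
\hat\phi_y(z)=\sum_\alpha\frac{(\partial^\alpha u)(X)}{\alpha!}\,(z-y)^\alpha ,
\]
independently of the choice of $X$ in the fibre. Let $u_k$ be the difference between $u$ and the composite with $\Psi$ of the truncation of $\hat\phi_y$ at degree $k$. Then $(\partial^\alpha u_k)(X)=0$ for $|\alpha|\le k$. By \eqref{div} and induction on $k$, any element of $\mathcal I$ with this property vanishes to order at least $k+1$ at $X$. Thus $\hat\phi_y\circ\Psi$ is the Taylor series of $u$ at $X$, and Glaeser's theorem applies.
\end{proof}

\subsection{Noncompact groups}

Let $G$ be reductive, and let $E$ be the energy of a g.o. Finsler metric on $G/H$. The involution $\theta$ preserves $B$ and fixes $\fr h$. Replacing $E$ by $E+E\circ\theta$, we may assume that $E$ is $\theta$-invariant.

\begin{lemma}\label{nil}
For every $Y\in\fr p$ we have $\fr k=\fr h+\fr k_Y$.
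\end{lemma}

\begin{proof}
The sum of the positive eigenspaces of $\ad Y$ consists of nilpotent elements, and it projects onto the orthogonal complement of $\fr k_Y$ in $\fr k$. If the assertion fails, $\fr m$ therefore contains a nilpotent element $N\neq0$. By the Jacobson--Morozov theorem, $N\in[\fr g,N]$. Proposition \ref{central}(b) then gives $2E(N)=dE_N(N)=0$, which is impossible.
\end{proof}

\begin{lemma}\label{hess}
Let $X\in\fr n\setminus\{0\}$ and $T\in\fr p$. There is $\Phi\in\fr k_X\cap(\nabla E(X)+\fr h)$ such that $\langle[\Phi,T],[X,T]\rangle\le0$.
\end{lemma}

\begin{proof}
Let $C$ be the positive operator on $(\fr p,\langle\ ,\ \rangle)$ that represents the Hessian of $E$ at $X$, and put $Y=[X,T]$. By $\theta$-invariance, $\nabla E(X)\in\fr n$. Since $B=-\langle\ ,\ \rangle$ on $\fr p$, we also have
\[
\nabla E(X+tY)=\nabla E(X)-tCY+O(t^2).
\]
Choose $Z_t\in\fr h$ with $[\nabla E(X+tY)+Z_t,X+tY]=0$. The components of this equation in $\fr k$ and $\fr p$ give
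\[
[\nabla E(X)+Z_t,X]=O(t),\qquad [\nabla E(X)+Z_t,Y]=[CY,X]+O(t).
\]
The image of the linear map $Z\mapsto([Z,X],[Z,Y])$ on $\fr h$ is closed. Hence some $\Phi\in\nabla E(X)+\fr h$ satisfies $[\Phi,X]=0$ and $[\Phi,Y]=[CY,X]$. Pairing the last equation with $T$, we obtain
\[
-\langle[\Phi,T],[X,T]\rangle=\langle CY,Y\rangle\ge0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{obstr}
Let $X,X'\in\fr n$ commute, with $X\neq0$ and $X_0=0$. Let $\fr c_j$ be the common centralizer of $X_j$ and $X_j'$ in $\fr k_j$. Then for some $j\ge1$ the vector $X_j$ is not $\fr c_j$-balanced.
\end{lemma}

\begin{proof}
Suppose otherwise. Adding the vectors in \eqref{bal}, we get $T\in\fr p$ such that $\langle[U,T],[X,T]\rangle=B(U,X)$ for all $U$ in $\fr c=\fr k_X\cap\fr k_{X'}$. Put $X_\epsilon=X+\epsilon X'$. For small $\epsilon>0$ we have $\fr k_{X_\epsilon}=\fr c$.

Decompose $\fr p$ into isotypic components for the span of $X$ and $X'$. These components are $\fr c$-invariant. On a nontrivial one, an element $V$ of the span acts as $\gamma(V)I_\gamma$, where $\gamma$ is a linear form and $I_\gamma$ is a complex structure. Let $T_\gamma$ be the corresponding component of $T$, and set
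\[
T_\epsilon=\sum_{\gamma(X)\neq0}\Big(\frac{\gamma(X)}{\gamma(X_\epsilon)}\Big)^{1/2}T_\gamma .
\]
Then $\langle[U,T_\epsilon],[X_\epsilon,T_\epsilon]\rangle=B(U,X)$ for all $U\in\fr c$. Apply Lemma \ref{hess} to $X_\epsilon$ and $T_\epsilon$, and take $U=\Phi$. Since $X\perp\fr h$, this gives $dE_{X_\epsilon}(X)=B(\Phi,X)\le0$. Letting $\epsilon\to0$, we obtain $E(X)\le0$, a contradiction.
\end{proof}

\begin{theorem}\label{necessary}
If $G/H$ admits a g.o. Finsler metric, then $\fr k=\fr h+\fr g_0+\fr e_{\fr h}$.
\end{theorem}

\begin{proof}
Let $\fr h_j$ be the projection of $\fr h$ to $\fr k_j$. By Lemma \ref{nil}, either $\fr h_j=\fr k_j$ or $\fr h_j$ appears in Theorem \ref{list}. The projection of $\fr n$ to $\fr k_j$ is the orthogonal complement of $\fr h\cap\fr k_j$, which is an ideal of $\fr h_j$. Consequently:
\begin{itemize}
\item[($*$)] if a simple ideal $\fr l$ of $\fr h_j$ is not contained in $\fr h$, then every element of $\fr l$ is the $j$-th component of an element of $\fr n$.
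\end{itemize}

Let $\fr f$ be the orthogonal complement of the ideal $\fr g_0+\fr e_{\fr h}$ in $\fr k$. Suppose that $\fr h$ does not project onto $\fr f$. By Goursat's lemma, one of the following three cases occurs. In each of them we contradict Lemma \ref{obstr}.

\medskip
\noindent\emph{Case I. The algebra $\fr h$ does not project onto some simple ideal $\fr s\subseteq\fr f\cap\fr k_j$.}

Then $\fr h_j$ belongs to one of the items (1)--(4) or (6) of Theorem \ref{list}. We take for $X$ a nonzero vector $A\in\fr s$ orthogonal to $\fr h_j$.

In items (1)--(4), $\fr h_j$ has a simple ideal $\fr l$ from the table whose ideal $\fr e$ contains $\fr s$. Since $\fr s\subseteq\fr f$, we have $\fr l\not\subseteq\fr h$. By ($*$), any $A'\in\fr l_A$ is the $j$-th component of some $X'\in\fr n$, and $X'$ commutes with $X$. Using the normal forms of Section \ref{Lie}, we choose $A$ and $A'$ as follows.
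\begin{itemize}
\item In (1), let $A=A^-$ have distinct nonzero norms on the blocks. Let $A'$ be generic in the sum of the algebras $\fr{su}(2)$ of the blocks.
\item In (2), let $A'$ be regular in $\fr{su}(3)$ or $\fr{su}(4)$.
\item In (3), let $A$ have distinct eigenvalues on the blocks, and choose $A'$ as in (1).
\item In (4), let $A'$ be regular in $\fr{sp}(n)$.
\end{itemize}
Lemma \ref{balanced}(b) applies in (1) and (2), and Lemma \ref{balanced}(a) applies in (3) and (4).

In item (6) we take $X'=0$. By Lemma \ref{balanced}(b), it suffices to find $A\perp\fr h_j$ whose nonzero eigenvalues are simple.

For $\fr{so}(4n,1)$, let $\gamma_1,\gamma_2,\gamma_3$ be anticommuting Hermitian involutions of $\mathbb H^2\subseteq\mathbb H^n$. Let $R_i,R_j,R_k$ be the right multiplications by the imaginary units. Consider the operators $\gamma_1R_i$, $\gamma_2R_j$, $\gamma_3R_k$, extended by zero to $\mathbb H^n$.

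For $\fr{so}(16,1)$, let $\gamma_1,\dots,\gamma_9$ be the symmetric Clifford generators on $\R^{16}$. Consider the operators $\gamma_1\gamma_2\gamma_3$, $\gamma_1\gamma_4\gamma_5$, $\gamma_1\gamma_6\gamma_7$, $\gamma_2\gamma_4\gamma_6$.

In both cases we have $m$ commuting complex structures on $\R^{2^m}$, with $m=3$ or $4$, and they are orthogonal to $\fr h_j$. Every nonempty product of distinct ones has trace zero. Their joint eigenspaces in $\C^{2^m}$ are therefore one-dimensional, and a generic linear combination is the required $A$.

\medskip
\noindent\emph{Case II. Case I does not occur, and there are simple ideals $\fr s_1\subseteq\fr f\cap\fr k_i$ and $\fr s_2\subseteq\fr f\cap\fr k_j$ such that the projection of $\fr h$ to $\fr s_1\oplus\fr s_2$ is the graph of an isomorphism.}

Theorem \ref{list} shows that $i\neq j$. A simple ideal $\fr s$ of $\fr h$ maps onto the graph, and we identify $\fr s_1$ and $\fr s_2$ with it. For a regular $A\in\fr s$, let $A_1,A_2$ be its components in $\fr s_1,\fr s_2$. For a suitable $c>0$, the vector $X=A_1-cA_2$ lies in $\fr n$.

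Choose a regular $Y\in\fr p$, and let $\fr u_1,\fr u_2\subseteq\fr s$ be the projections of $\fr k_Y$ to $\fr s_1,\fr s_2$. Since $\fr k_Y$ is the sum of $\fr g_0$ and its intersections with the simple ideals of $\fr g$, Lemma \ref{nil} gives $\fr s=\fr u_1+\fr u_2$.

Suppose first that both summands are proper. By Onishchik's classification of such sums \cite{On}, $\fr s$ is $\fr{su}(2n)$ with $n\ge2$, $\fr{so}(2n)$ with $n\ge4$, or $\fr{so}(7)$. We take $X'=0$ and show that $A_1$ is balanced for its centralizer. The same argument applies to $A_2$.

If the complement of $\fr s_1$ in $\fr k_i$ is abelian, we use Lemma \ref{balanced}(a). Otherwise, Cartan's list shows that $\fr g_i$ is $\fr{so}(p,q)$, $\fr{su}(p,q)$, $\fr{sp}(p,q)$ or one of the algebras \eqref{exc}. The first two are covered by Lemma \ref{balanced}(b) and (c). Among the rest, only $\fr e_{6(2)}$ and $\fr e_{7(-5)}$ have an ideal of the required type, namely $\fr{su}(6)$ and $\fr{so}(12)$. For these two,
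\[
\dim\fr u_1\le\dim\fr k_i-\dim\fr p_i+\operatorname{rank}_\R\fr g_i=2\ \text{ and }\ 9,
\]
respectively. Proper subalgebras of $\fr{su}(6)$ and $\fr{so}(12)$ have codimension at least $10$ and $11$. So $\fr s\neq\fr u_1+\fr u_2$, and these two algebras do not occur.

Suppose now that $\fr u_1=\fr s$, say. Then the complement of $\fr s_1$ in $\fr k_i$ has the same orbits on $\fr p_i$ as $\fr k_i$. By Theorem \ref{list}, $\fr g_i=\fr{sp}(n,1)$ and $\fr s_1=\fr{sp}(1)$. Moreover, $\fr h_i=\fr k_i$. For $n\ge2$ this follows from Theorem \ref{list}. For $n=1$, the other ideal of $\fr k_i$ lies in $\fr f$, because $\fr s_1\not\subseteq\fr h$, and we use that Case I does not occur.

Since $\fr s_1\subseteq\fr f$, the complementary ideal $\fr{sp}(n)$ is not contained in $\fr h$. We apply ($*$) and average over the subgroup of $H$ with Lie algebra $\fr s$. This shows that a generic $\fr s$-fixed vector $X'\in\fr n$ has a regular component in $\fr{sp}(n)$. Such an $X'$ commutes with $X$, and $X_i$ is $\fr c_i$-balanced by Lemma \ref{balanced}(a).

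If $(\fr g_j,\fr s_2)$ is of the same type, the same argument applies to $X_j$. If not, $X_j$ is $\fr c_j$-balanced by Lemma \ref{balanced}(e).

\medskip
\noindent\emph{Case III. The projection of $\fr h$ to $\fr f$ contains $[\fr f,\fr f]$.}

Then $\fr n$ contains a nonzero central vector $X$ of $\fr f$. Let $X'\in\fr n$ be generic, and consider an index $j$ with $X_j\neq0$. The algebra $\fr g_j$ is Hermitian. If it is of tube type, we use Lemma \ref{balanced}(d).

Otherwise $\fr g_j$ occurs in one of the rows 1--3. Since the centre of $\fr k_j$ lies in $\fr f$, the table shows that $\fr k_j\subseteq\fr f$ and that the ideal $\fr l$ of this row is not contained in $\fr h$. It is an ideal of $\fr h_j$, so by ($*$) the $\fr l$-component of $X'$ is regular. Lemma \ref{balanced}(a) now applies in rows 2 and 3, and Lemma \ref{balanced}(c) applies in row 1.
\end{proof}

\section{Proof of the main results}\label{Proofs}

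\subsection{Proof of Theorem \ref{main1}}

Conditions (i) and (ii) are equivalent by Proposition \ref{central} and Lemma \ref{conn}. Condition (iii) implies (ii) by Lemma \ref{poly}.

If (i) holds, Proposition \ref{smooth} gives $E=\phi\circ\Psi=f_1\circ\lambda$, where $f_1=\phi(P_1,\dots,P_r)$. The function $f(\mu)=|\mu|^2f_1(\mu/|\mu|)$ is admissible. Since $E$ and $\lambda$ are homogeneous, $E=f\circ\lambda$.

Conversely, let $f$ be admissible. Away from the origin it is a smooth function of $P_1,\dots,P_r$ \cite{Sch}. So $f\circ\lambda$ is smooth on $\fr m\setminus\{0\}$. It satisfies (ii), and hence it is $H$-invariant and central. Let $-2c(f)$ be the least eigenvalue of its Hessian over the unit sphere. Then $f\circ\lambda+c|X|^2$ has positive definite Hessian exactly when $c>c(f)$.

It remains to prove the convexity statement. For $\nu\in\fr a$, consider
\[
\chi(t,X)=\prod_{w\in W_0}\big(t-B(w\nu,\lambda(X))\big).
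\]
Its coefficients are $W_0$-invariant polynomials in $\lambda(X)$. So $\chi$ is a real homogeneous polynomial in $(t,X)$. It is monic in $t$ and has only real roots. By G\aa rding's theorem \cite{Ga}, the largest root of such a polynomial is a convex function of $X$. Thus
\[
X\longmapsto\max_{w\in W_0}B(w\nu,\lambda(X))
\]
is convex on $\fr m$.

Every $W_0$-invariant convex function on $\fr a$ is a supremum of functions $\max_wB(w\nu,\cdot)+\text{const}$. Its composite with $\lambda$ is therefore convex. If $f$ has positive definite Hessian, then $f-\epsilon|\mu|^2$ is convex for some $\epsilon>0$. Hence $f\circ\lambda-\epsilon|X|^2$ is convex, and $c(f)\le-\epsilon$. \qed

\subsection{Proof of Corollaries \ref{rank} and \ref{abelian}}

If $r=1$, a central function satisfies $dE\wedge d|X|^2=0$. It is then constant on the unit sphere of $\fr m$, which is connected. If $r\ge2$, the set $\lambda(\fr m)$ has interior points, because $\omega\neq0$. The even admissible functions therefore give an infinite-dimensional space of even central functions, whereas the quadratic forms span a finite-dimensional space. This proves Corollary \ref{rank}.

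For Corollary \ref{abelian}, choose $\fr t\supseteq\fr h$, and let $x\in G$ represent a Coxeter element of $W$. The element $x$ is regular \cite{Ko}, so its fixed subalgebra $\fr t'$ is a Cartan subalgebra. Since $\Ad x$ preserves $\fr t$ and fixes no nonzero vector in it, we have $\fr t'\perp\fr t$. Thus $\fr t'\subseteq\fr m$.

Let $E$ be the energy of a g.o. metric. By Theorem \ref{main1}(ii), its restriction to $\fr t'$ is Weyl group invariant and determines $E$. For trivial isotropy we have $\fr a=\fr t$ and $W_0=W$. So Theorem \ref{main1} extends this restriction to the energy $\widetilde E$ of a bi-invariant Finsler metric on $G$, and $\widetilde E|_{\fr m}=E$ by (ii). Conversely, every Weyl group invariant Minkowski norm extends in this way, and the restriction of the extension to $\fr m$ satisfies (ii). \qed

\subsection{Proof of Theorem \ref{main2}}

Clearly (ii) implies (i), and (i) implies (iii) by Theorem \ref{necessary}.

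Assume (iii). Suppose that $\fr l\subseteq\fr h\cap\fr k_j$ occurs in the table. The form $X\mapsto Q(X_{\fr e})$ of Lemma \ref{quad} is then central for $(\fr g,\fr h)$, with the same vectors $\Phi$. Add finitely many of these forms to $B(X_0,X_0)$, using enough ideals $\fr e$ to span $\fr e_{\fr h}$. We obtain a nonnegative central form $Q'$ on $\fr m$ whose kernel consists of the vectors orthogonal to $\fr g_0+\fr e_{\fr h}$. By (iii), this kernel is $\fr p$.

The central form $-\sum_{j\ge1}B(X_j,X_j)$ is positive definite on $\fr p$. Hence
\[
E=NQ'-\sum_{j\ge1}B(X_j,X_j)
\]
is positive definite on $\fr m$ for large $N$. Averaging over $H$ preserves positivity and centrality, and it gives the energy of a $G$-invariant Riemannian g.o. metric. \qed

\end{document}
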